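\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{satz}{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\Gr{{\mathbf G}}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On common energies and sumsets:\\ a short proof with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov showed that if every partition of a set $A$ into two parts has large
common energy, then $A$ has small doubling, and that the dependence is
subexponential. We give a short self--contained proof of both halves of his
theorem, which needs neither the Balog--Szemer\'edi--Gowers theorem nor the
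Pl\"unnecke--Ruzsa inequality. The proof also closes the gap between his two
bounds: the true dependence is $\exp(\Theta(K^{1/3}))$.
}

\section{Introduction}
\label{sec:intr}

Let $A,B$ be finite subsets of an abelian group $\Gr$. Their {\it sumset} is
$A+B=\{a+b : a\in A,\ b\in B\}$, and their {\it common additive energy} is
\[
    \E(A,B)=|\{(a,a',b,b')\in A^2\times B^2 ~:~ a-b=a'-b'\}| \,.
\]
A small sumset forces a large energy, since by the Cauchy--Schwarz inequality
\begin{equation}\label{f:CS}
    \E(A,B)\ge \frac{|A|^2|B|^2}{|A+B|} \,.
\end{equation}
In particular, if $|A+A|\le K|A|$, then
\begin{equation}\label{f:cut}
    \E(X,Y)\ge \frac{|X|^2|Y|^2}{K|A|}
    \qquad \mbox{for every partition } A=X\sqcup Y \,.
\end{equation}

There are several converses to \eqref{f:CS}. The Balog--Szemer\'edi--Gowers
theorem \cite{BSz}, \cite{Gowers} deduces from a lower bound for $\E(A,A)$
that a large subset of $A$ has small doubling. Shkredov \cite{Sh1} proved that
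$A$ itself has doubling constant polynomial in $K$ if the inequality in
\eqref{f:cut} holds for all $X,Y\subseteq A$ with $|X|\ge |A|/2$. In \cite{Sh2}
he treated the weaker hypothesis \eqref{f:cut}, an analogue of the graph
connectedness studied by Elekes and Ruzsa \cite{ER}, and applied the following
result to the regularity lemma of Green and Sisask \cite{GS}.

\begin{theorem}[Shkredov]\label{t:Sh}
Let $K\ge 2$. Every set $A$ with property \eqref{f:cut} satisfies
$|A+A|/|A|\le \exp(O(K^{1/3}\log^2 K))$, and some set with this property
satisfies $|A+A|/|A|\ge \exp(\Omega(K^{1/4}\log K))$.
\end{theorem}

We give a simpler proof, which improves both bounds and makes them match
(see Theorems \ref{t:main} and \ref{t:example} below).

\begin{theorem}\label{t:intr}
Let $K\ge 1$. If a finite nonempty subset $A$ of an abelian group has property
\eqref{f:cut}, then
\begin{equation}\label{f:upper}
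    \frac{|A+A|}{|A|}\le \exp(O(K^{1/3})) \,.
\end{equation}
Conversely, some finite subset $A$ of an abelian group has property
\eqref{f:cut} and satisfies
\begin{equation}\label{f:lower}
    \frac{|A+A|}{|A|}\ge \exp(\Omega(K^{1/3})) \,.
\end{equation}
\end{theorem}

The proof in \cite{Sh2}, the only earlier one that we know, starts from a
subset given by the Balog--Szemer\'edi--Gowers theorem. It enlarges this subset
by repeated runs of a greedy algorithm, in two phases with two cases each, and
it ends with the Pl\"unnecke--Ruzsa inequality. We run the greedy algorithm
once, covering $A$ by translates of an {\it arbitrary} dense subset, and
analyse it by one inequality, \eqref{f:key} below. It follows that any two
dense subsets of $A$ have large common energy, and a double count then bounds
$|A+A|$. The only results used without proof are the Cauchy--Schwarz
inequality and the triangle inequality in $\ell^2$.

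Several ingredients are borrowed. Greedy covering by translates appears in
both \cite{Sh1} and \cite{Sh2}. Lemma \ref{l:popular} is a variant of Ruzsa's
covering argument \cite{Ruzsa}, and bounding the number of translates through
an energy hypothesis is an idea of \cite{Sh1} and \cite[Proposition 5]{Sh2}.
The differential inequality in Proposition \ref{p:cover} imitates the usual
ball--growing argument, which bounds a diameter by means of an isoperimetric
inequality. The final count of representations is of the kind used by Gowers
\cite{Gowers}. Our example is a simplified form of the chain of subspaces in
\cite[Section 4]{Sh2}.

\section{Definitions}
\label{sec:def}

All sets are finite subsets of an abelian group $\Gr$. For $|A|\ge 2$ put, as
in \cite{Sh2},
\[
    \mathcal{D}[A]=\frac{|A+A|}{|A|} \,, \qquad
    \mathcal{E}_*[A]=\max_{X\sqcup Y=A,\ X,Y\neq\emptyset}\
    \frac{|X|^2|Y|^2}{|A|\,\E(X,Y)} \,.
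\]
Thus \eqref{f:cut} means that $\mathcal{E}_*[A]\le K$. Theorem \ref{t:intr}
is trivial for $|A|=1$.

Write $r_X(d)=|X\cap(X-d)|$. The energy $\E(X,Y)$ also counts the solutions of
$x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$, and
\begin{equation}\label{f:identities}
    \E(X,Y)=\sum_{x,x'\in X} r_Y(x-x')=\sum_d r_X(d)r_Y(d)=\|1_X*1_Y\|_2^2 \,.
\end{equation}
It is symmetric, monotone in each set, and unchanged when either set is
translated. By the last expression in \eqref{f:identities} and the triangle
inequality,
\begin{equation}\label{f:triangle}
    \E(X,Y)^{1/2}\le \sum_i \E(X_i,Y)^{1/2}
    \qquad \mbox{whenever } X\subseteq \bigcup_i X_i \,.
\end{equation}
Logarithms are natural, $[m]=\{1,\dots,m\}$, and implied constants are
absolute.

\section{The proof of the main result}
\label{sec:proof}

Throughout this section $K\ge 1$, and $A$ is a set of size $n\ge 2$ with
$\mathcal{E}_*[A]\le K$. Put $\delta=1/(72K)$. Property \eqref{f:cut} gives
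\begin{equation}\label{f:cut2}
    \E(X,A\setminus X)\ge 8\delta n|X|^2
    \qquad \mbox{for all } X\subseteq A \mbox{ with } |X|\le 2n/3 \,.
\end{equation}
Any $W\subseteq A$ has a subset $X$ of size $\lceil |W|/2\rceil\le 2n/3$, and
so
\begin{equation}\label{f:W}
    \E(W,A)\ge 2\delta n|W|^2 \qquad \mbox{for all } W\subseteq A \,.
\end{equation}
The first lemma lets us replace $A$ by its set of popular differences
\[
    P=\{d\in\Gr ~:~ r_A(d)\ge \delta n\} \,.
\]

\begin{lemma}\label{l:popular}
There is a set $Z$ with $|Z|\le \delta^{-1}$ and $A\subseteq Z+P$.
\end{lemma}
\begin{proof}
Take a maximal $Z\subseteq A$ in which no two distinct elements differ by an
element of $P$. Since $0\in P=-P$, maximality gives $A\subseteq Z+P$. By
\eqref{f:W} and \eqref{f:identities},
\[
    2\delta n|Z|^2\le \sum_{z,z'\in Z} r_A(z-z')\le n|Z|+\delta n|Z|^2 \,,
\]
that is, $|Z|\le\delta^{-1}$.
\end{proof}

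The exponent $1/3$ comes from the next statement.

\begin{proposition}\label{p:cover}
Let $U\subseteq A$ and $|U|\ge\delta n$. Then at least $2n/3$ elements of $A$
can be covered by at most $N:=\delta^{-1}\exp(7\delta^{-1/3})$ translates of
$U$.
\end{proposition}
\begin{proof}
Let $R_1=A$. While $R_j\neq\emptyset$, choose a translate $U+s_j$ containing as
many elements of $R_j$ as possible, and put
\[
    B_j=R_j\cap(U+s_j) \,, \qquad b_j=|B_j| \,, \qquad
    R_{j+1}=R_j\setminus B_j \,.
\]
The blocks $B_j$ partition $A$, and $b_1=|U|$. For real $\la>0$ let $X_\la$ be
the union of the blocks with $b_j\ge\la$, let $Y_\la=A\setminus X_\la$, and put
\[
    h(\la)=\sum_j \min\left\{\sqrt{\la b_j},\ \frac{b_j^2}{\la}\right\}
    =\alpha+\beta \,, \quad \mbox{where} \quad
    \alpha=\sum_{b_j\ge\la}\sqrt{\la b_j} \,, \quad
    \beta=\sum_{b_j<\la}\frac{b_j^2}{\la} \,.
\]
We claim that
\begin{equation}\label{f:key}
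    \E(X_\la,Y_\la)\le h(\la)^3 \,.
\end{equation}
Fix $i$ and consider the solutions of $x-y=x'-y'$ with $x,x'\in B_i$ and
$y,y'\in Y_\la$. By symmetry, in at least half of them $y'$ is removed no
earlier than $y$, that is, $y\in B_j$ and $y'\in R_j$ for some $j$ with
$b_j<\la$. Given $j$, there are $b_ib_j$ choices of $(x,y)$. The element
$y'=x'+y-x$ then lies in $R_j\cap(U+s_i+y-x)$, and this set has at most $b_j$
elements by the choice of $s_j$. As $x,y,y'$ determine $x'$, we get
\[
    \E(B_i,Y_\la)\le 2b_i\sum_{b_j<\la}b_j^2=2\la b_i\beta \,.
\]
Now \eqref{f:triangle} gives
$\E(X_\la,Y_\la)\le 2\alpha^2\beta\le(\alpha+\beta)^3$, which is \eqref{f:key}.

Next consider the positive, continuously differentiable function
\[
    F(\la)=\int_\la^\infty h(t)\,\frac{dt}{t} \,.
\]
A block of size $b$ contributes at most
$\int_0^b\sqrt{b/t}\,dt+\int_b^\infty (b/t)^2\,dt=3b$ to $F(\la)$, and it
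contributes exactly $b^2/\la$ if $b<\la$. Hence
\begin{equation}\label{f:F}
    F(\la)\le 3n \qquad \mbox{and} \qquad F(\la)\le 3|X_\la|+h(\la) \,.
\end{equation}

Let $\la_0$ be the largest $\la$ with $|X_\la|\ge 2n/3$. It is one of the
$b_j$, so $\la_0\le|U|$. For $\la_0<\la\le|U|$ we have
$\delta n\le|X_\la|<2n/3$. Therefore \eqref{f:cut2} and \eqref{f:key} give
$h^3\ge 8\delta n|X_\la|^2$, and in particular $h\ge 2\delta n$. Thus, by
\eqref{f:F},
\[
    F^2\le 18|X_\la|^2+2h^2\le \frac{9h^3}{4\delta n}+\frac{h^3}{\delta n}
    \le \frac{4h^3}{\delta n} \,,
\]
and consequently
\[
    -\la\,\frac{d}{d\la}F^{1/3}=\frac{h}{3F^{2/3}}
    \ge \frac13\left(\frac{\delta n}{4}\right)^{1/3} .
\]
Integrating against $d\la/\la$ from $\la_0$ to $|U|$ and using $0<F\le 3n$, we
obtain
\[
    \log\frac{|U|}{\la_0}\le 3\left(\frac{12}{\delta}\right)^{1/3}
    \le 7\delta^{-1/3} \,.
\]
So $X_{\la_0}$ consists of at most $n/\la_0\le\delta^{-1}|U|/\la_0\le N$
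blocks, each of which lies in a translate of $U$.
\end{proof}

We can now prove \eqref{f:upper}, with explicit constants.

\begin{theorem}\label{t:main}
If $K\ge 1$ and $\mathcal{E}_*[A]\le K$, then
$\mathcal{D}[A]\le 21\,(72K)^8\exp(117K^{1/3})$.
\end{theorem}
\begin{proof}
Let $U,V\subseteq A$ have at least $\delta n$ elements each. Applying
Proposition \ref{p:cover} to both, we find $W\subseteq A$ with $|W|\ge n/3$
which is covered by at most $N$ translates of $U$, and also by at most $N$
translates of $V$. We use in turn \eqref{f:triangle} in each variable, the
Cauchy--Schwarz inequality in \eqref{f:identities}, and \eqref{f:W} together
with $\E(A,A)\le n^3$. This gives
\begin{equation}\label{f:UV}
    N^4\,\E(U,V)\ge \E(W,W)\ge \frac{\E(W,A)^2}{\E(A,A)}
    \ge \frac{(2\delta n^3/9)^2}{n^3}\ge \frac{\delta^2n^3}{21} \,.
\end{equation}

Given $w\in P+P$, fix $p,q\in P$ with $w=p+q$, and take $U=A\cap(A-p)$ and
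$V=A\cap(A-q)$. Both sets have at least $\delta n$ elements. Each solution of
$u+v=u'+v'$ with $u,u'\in U$ and $v,v'\in V$ yields a different representation
\[
    w=(u+p)+(v+q)-u'-v'
\]
of $w$ as $a_1+a_2-a_3-a_4$ with $(a_1,a_2,a_3,a_4)\in A^4$. By \eqref{f:UV},
every $w\in P+P$ has at least $\delta^2n^3/(21N^4)$ such representations. There
are only $n^4$ quadruples, so $|P+P|\le 21\delta^{-2}N^4n$. Finally, by Lemma
\ref{l:popular},
\[
    |A+A|\le |Z|^2|P+P|\le 21\,\delta^{-8}\exp(28\delta^{-1/3})\,n \,,
\]
and $28\cdot 72^{1/3}<117$.
\end{proof}

\section{A counterexample}
\label{sec:example}

It remains to prove \eqref{f:lower}. The example in \cite{Sh2} is a chain of
about $M$ pieces in which the underlying subspace shrinks by a factor of about
$M$ at each step. We use a chain of subspaces of equal size, in which
neighbours meet in a subspace of index $p$.

\begin{theorem}\label{t:example}
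For every prime $p$ and every integer $m\ge 1$ there is a set
$A\subseteq\F_p^{2m-1}$ with
\[
    \mathcal{E}_*[A]\le 2pm^3 \qquad \mbox{and} \qquad
    \mathcal{D}[A]\ge \frac{p^{m-1}}{m} \,.
\]
\end{theorem}
\begin{proof}
Let $e_1,\dots,e_{2m-1}$ be the standard basis. For $i\in[m]$ let $V_i$ be the
span of $e_i,\dots,e_{i+m-1}$, and put $A=V_1\cup\dots\cup V_m$. At least half
of the vectors of $V_i$ have their last nonzero coordinate in position
$i+m-1$, so
\[
    mp^m/2\le|A|\le mp^m \,.
\]
Since $A+A\supseteq V_1+V_m=\F_p^{2m-1}$, the bound for $\mathcal{D}[A]$
follows.

Given a partition $A=X\sqcup Y$, put
\[
    I=\{i\in[m] : |X\cap V_i|\ge|X|/m\} \,, \qquad
    J=\{j\in[m] : |Y\cap V_j|\ge|Y|/m\} \,.
\]
Both sets are nonempty by the pigeonhole principle, and $I\cup J=[m]$ because
$|V_i|\ge(|X|+|Y|)/m$ for every $i$. Hence there are $i\in I$ and $j\in J$ with
$|i-j|\le 1$. For this pair $|V_i+V_j|\le p^{m+1}\le 2p|A|/m$, and
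\eqref{f:CS} gives
\[
    \E(X,Y)\ge \E(X\cap V_i,Y\cap V_j)
    \ge \frac{|X|^2|Y|^2}{m^4|V_i+V_j|}
    \ge \frac{|X|^2|Y|^2}{2pm^3|A|} \,,
\]
which is the bound for $\mathcal{E}_*[A]$.
\end{proof}

For $K\ge 108$ take $p=2$ and $m=\lfloor(K/4)^{1/3}\rfloor\ge 3$. Then
$\mathcal{E}_*[A]\le K$ and
$\mathcal{D}[A]\ge 2^{m-1}/m=\exp(\Omega(K^{1/3}))$. For $1\le K<108$ take
$A=\{0,1\}\subseteq\Z$, which has $\mathcal{E}_*[A]=1/2$ and
$\mathcal{D}[A]=3/2$. This proves \eqref{f:lower}. Theorem \ref{t:intr}, and
with it Theorem \ref{t:Sh}, follows.

\end{document}
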